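\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\p}{\boldsymbol{p}}
\newcommand{\al}{{\boldsymbol{\alpha}}}
\newcommand{\be}{{\boldsymbol{\beta}}}
\newcommand{\ep}{{\boldsymbol{\epsilon}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[The Christoffel formula and poised sets by division]
{The Christoffel formula and poised sets for multivariate orthogonal
Laurent polynomials: a proof by division}
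\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the Christoffel formula of Ariznabarreta and
Ma\~nas for orthogonal Laurent polynomials in the unit torus $\T^D$,
together with their theorems on the poised sets of nodes that the formula
requires. Laurent polynomials are divided by the perturbing polynomial,
with a remainder spanned by consecutive orthogonal polynomials. In the
resulting basis the Laurent--Vandermonde matrix becomes the sample matrix
bordered by zeros. No Gauss--Borel factorization, resolvent, Jacobi matrix
or Newton polytope is needed.

The hypotheses are then shown to be necessary. At a level $k\geq D$, poised
sets exist if and only if the perturbation is nice and square-free and the
$k$-th truncation of the perturbed moment matrix is nonsingular. A
perturbation of the Lebesgue--Haar measure shows that the bound $k\geq D$
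is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the central result of Ariznabarreta
and Ma\~nas \cite{AM} on multivariate orthogonal Laurent polynomials in the
unit torus. The result concerns a measure multiplied by a Laurent
polynomial $L$, and it has three parts.
\begin{enumerate}
\item The perturbed orthogonal polynomials are last quasi-determinants
built from the values of the original ones at a poised set of zeros of $L$
\cite[Theorem 3.1]{AM}.
\item A set of zeros is poised exactly when its Laurent--Vandermonde matrix
has full column rank, and this is in turn a divisibility property
\cite[Theorems 3.2 and 3.3]{AM}.
\item If $L$ is nice and has no repeated factor, zeros that lie on no
further hypersurface of low longitude are poised \cite[Theorem 3.4]{AM}.
\end{enumerate}
Theorem numbers and comparisons refer to the arXiv text of June 2015. The
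integrable hierarchies of \cite{AM} are not treated here.

We obtain the three parts from one decomposition. Let $\PP_{<n}$ be the
space of Laurent polynomials of longitude less than $n$, let $m$ be the
longitude of $L$, and let $\phi_{[n]}$ be the blocks of the original
orthogonal polynomials. Then
\begin{align}\label{eq:division}
\PP_{<k+m}=L\,\PP_{<k}\oplus
\operatorname{span}\{\text{entries of }\phi_{[k]},\dots,\phi_{[k+m-1]}\}.
\end{align}
The proof is a dimension count. Taking moments kills the second summand,
and evaluating at zeros of $L$ kills the first. Parts (1) and (2) follow at
once, and part (3) needs in addition only Hilbert's Nullstellensatz, which
\cite{AM} also uses.

\subsection{Historical background}

\subsubsection{The formula in one variable}
The formula goes back to Christoffel \cite{christoffel}; see
\cite[Theorem 2.5]{szego}. The usual argument expands $L$ times a perturbed
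polynomial in the original family and finds the coefficients at the zeros
of $L$. Our proof of part (1) follows it. Kozhan and Vaktn\"as \cite{KV}
treat the orthogonality conditions and the conditions at the zeros as a
single multiple orthogonality problem. Playing these two kinds of
conditions against each other is also the idea behind \eqref{eq:division}.

\subsubsection{Several variables}
Ariznabarreta and Ma\~nas studied polynomial perturbations in real space in
\cite{AM2}, and carried the method to the torus in \cite{AM}. Sample
matrices, the rank criterion, nice Laurent polynomials and the use of the
Nullstellensatz come from these two papers. So does the observation that
repeated factors and non-nice perturbations obstruct poisedness. Condition
(c) of Theorem \ref{th:rank} is the Laurent analogue of a familiar
criterion for properly posed nodes along a hypersurface; for that theory
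see \cite{liang}.

The proofs in \cite{AM} start from the Gauss--Borel factorizations of two
semi-infinite moment matrices and from the associated resolvents and
adjoint resolvents. Once these are available, part (1) is quick. Part (2)
further requires an $LU$ factorization of $L$ evaluated at the Jacobi
matrices, the determinants of its truncations, a matrix description of
truncated ideals, and a block computation relating the two. Lemma
\ref{lem:division} replaces all of these steps. It also shows that niceness,
assumed there for part (2), is not needed for it.

\subsubsection{Recent work}
Ma\~nas \cite{M} has developed a far more general construction, with
rational matrix factors on both arguments of a pairing on an algebraic
support, and with Laurent specializations. It enlarges the polynomial
spaces, imposes divisibility and degree constraints, and ends with a block
elimination. The resulting reduced determinant is nonzero exactly when the
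transformed problem has a unique solution. Theorem \ref{th:converse}(i) is
a statement of this kind, and we claim no novelty for the principle. Our
contribution is a direct proof of the scalar theorem that needs none of
these constructions, together with the exact range of $k$ in which niceness
is necessary.

\subsection{Layout of the paper}
In \S\ref{sec:prelim} we fix the notation. The whole proof of parts
(1)--(3) is in \S\ref{sec:darboux}. In \S\ref{sec:converse}, which that
proof does not use, we determine the perturbations that admit poised sets
and give an example for the Lebesgue--Haar measure. The example is verified
in the Appendix.

\section{Orthogonal Laurent polynomials in the unit torus}\label{sec:prelim}

We work in the ring $\C[z_1^{\pm1},\dots,z_D^{\pm1}]$. It is a unique
factorization domain, and its units are the nonzero multiples of the
monomials $\z^\al$, $\al\in\Z^D$.

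\begin{definition}
Put $|\al|:=|\alpha_1|+\dots+|\alpha_D|$.
\begin{enumerate}
\item The \emph{longitude} of $f=\sum f_\al\z^\al$ is
$\ell(f):=\max\{|\al|:f_\al\neq0\}$, with $\ell(0):=-\infty$. We write
$\PP_{<n}:=\{f:\ell(f)<n\}$.
\item $\chi_{[n]}$ is the column of the monomials of longitude $n$, in a
fixed order. The column $\chi^{[n]}$ stacks
$\chi_{[0]},\dots,\chi_{[n-1]}$, so its entries form a basis of $\PP_{<n}$.
\end{enumerate}
\end{definition}

The triangle inequality gives $\ell(fg)\leq\ell(f)+\ell(g)$.

\begin{definition}
Let $\mu$ be a complex Borel measure on $\T^D$. For columns $X,Y$ of
Laurent polynomials set
\begin{align*}
\langle X,Y\rangle&:=\int_{\T^D}X\,Y^\dagger\,\mathrm d\mu, &
G^{[n]}&:=\langle\chi^{[n]},\chi^{[n]}\rangle.
\end{align*}
The measure is \emph{quasi-definite} if every $G^{[n]}$ is nonsingular.
Empty matrices count as nonsingular.
\end{definition}

If $G^{[n]}$ is nonsingular, then
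$\phi_{[n]}:=\chi_{[n]}-\langle\chi_{[n]},\chi^{[n]}\rangle
(G^{[n]})^{-1}\chi^{[n]}$ is the only column such that
\begin{align}\label{eq:phi}
\phi_{[n]}-\chi_{[n]}&\text{ has entries in }\PP_{<n}, &
\langle\phi_{[n]},\chi^{[n]}\rangle&=0.
\end{align}
The orthogonal Laurent polynomials of \cite{AM} satisfy \eqref{eq:phi}, so
they are these columns. We use no other property of them.

\section{Darboux transformations}\label{sec:darboux}

\subsection{Perturbations of the measure and sample matrices}
Fix a quasi-definite measure $\mu$, a Laurent polynomial
$L=\sum L_\al\z^\al$ of longitude $m\geq1$, and a level $k\geq0$. The
perturbed measure $L\,\mathrm d\mu$ has the truncated moment matrix
\begin{align*}
TG^{[k]}:=\langle L\chi^{[k]},\chi^{[k]}\rangle.
\end{align*}
\emph{Throughout \S\ref{sec:darboux} we assume that $TG^{[k]}$ is
nonsingular.} This is less than the assumption, made in \cite{AM}, that the
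perturbed measure is quasi-definite. It suffices to define the perturbed
polynomials $T\phi_{[k]}$ by
\begin{align}\label{eq:Tphi}
T\phi_{[k]}-\chi_{[k]}&\text{ has entries in }\PP_{<k}, &
\langle L\,T\phi_{[k]},\chi^{[k]}\rangle&=0.
\end{align}
Let $A:=(L_{\be-\al})_{|\al|=k,\,|\be|=k+m}$. This is the block
$L(\boldsymbol\Upsilon)_{[k],[k+m]}$ of \cite{AM}, and by its definition
\begin{align}\label{eq:A}
L\chi_{[k]}-A\chi_{[k+m]}\text{ has entries in }\PP_{<k+m}.
\end{align}

\begin{definition}
Let $\Phi$ be the column that stacks $\phi_{[k]},\dots,\phi_{[k+m-1]}$. Its
length is $r:=\dim\PP_{<k+m}-\dim\PP_{<k}$. A \emph{set of nodes} consists
of $r$ points $\p_1,\dots,\p_r$ of
\begin{align*}
Z(L):=\{\p\in(\C^*)^D:L(\p)=0\}.
\end{align*}
Its \emph{sample matrices} and its \emph{Laurent--Vandermonde matrix} are
\begin{align*}
\Sigma_k^m&:=\big(\Phi(\p_1),\dots,\Phi(\p_r)\big),\\
\Sigma_{[k,m]}&:=\big(\phi_{[k+m]}(\p_1),\dots,\phi_{[k+m]}(\p_r)\big),\\
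\VV_k^m&:=\big(\chi^{[k+m]}(\p_1),\dots,\chi^{[k+m]}(\p_r)\big).
\end{align*}
The set is \emph{poised} if the square matrix $\Sigma_k^m$ is nonsingular.
\end{definition}

\subsection{Division and the Christoffel formula}
The next lemma is used with $K=L$, when it gives \eqref{eq:division}, and
with $K=1$. The letters $a$ and $c$ denote constant rows.

\begin{lemma}[Division]\label{lem:division}
Let $\ell(K)\leq m$, and let $\langle K\chi^{[k]},\chi^{[k]}\rangle$ be
nonsingular. Then the entries of $K\chi^{[k]}$ and of $\Phi$ together form
a basis of $\PP_{<k+m}$. An element $f$ of this space satisfies
$\langle f,\chi^{[k]}\rangle=0$ if and only if $f=c\,\Phi$ for some $c$.
\end{lemma}

\begin{proof}
These entries lie in $\PP_{<k+m}$, and their number is its dimension. For
$f=aK\chi^{[k]}+c\,\Phi$, \eqref{eq:phi} gives
\begin{align*}
\langle f,\chi^{[k]}\rangle=a\,\langle K\chi^{[k]},\chi^{[k]}\rangle,
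\end{align*}
which vanishes exactly when $a=0$. In particular, $f=0$ forces $a=0$. It
then forces $c=0$, because the entries of $\Phi$ are distinct monomials
plus terms of smaller longitude. Both assertions follow.
\end{proof}

Recall that the last quasi-determinant of a block matrix is
$\Theta_*\left(\begin{smallmatrix}P&Q\\R&S\end{smallmatrix}\right)
:=S-RP^{-1}Q$.

\begin{theorem}[Christoffel formula]\label{th:christoffel}
For every poised set of nodes,
\begin{align*}
T\phi_{[k]}(\z)=\frac{A}{L(\z)}\,
\Theta_*\begin{pmatrix}
\Sigma_k^m&\Phi(\z)\\ \Sigma_{[k,m]}&\phi_{[k+m]}(\z)
\end{pmatrix}.
\end{align*}
\end{theorem}

\begin{proof}
By \eqref{eq:phi}, \eqref{eq:Tphi} and \eqref{eq:A}, the entries of
$L\,T\phi_{[k]}-A\phi_{[k+m]}$ lie in $\PP_{<k+m}$ and pair to zero with
$\chi^{[k]}$. By Lemma \ref{lem:division} there is a constant matrix $C$
with
\begin{align*}
L\,T\phi_{[k]}=A\phi_{[k+m]}+C\,\Phi.
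\end{align*}
The left side vanishes at the nodes, so
$C=-A\,\Sigma_{[k,m]}(\Sigma_k^m)^{-1}$.
\end{proof}

\subsection{Poised sets and Laurent--Vandermonde matrices}

\begin{theorem}\label{th:rank}
For every set of nodes,
$\operatorname{rank}\Sigma_k^m=\operatorname{rank}\VV_k^m$. Moreover, the
following are equivalent:
\begin{enumerate}
\item[(a)] the set is poised;
\item[(b)] $\VV_k^m$ has full column rank;
\item[(c)] the elements of $\PP_{<k+m}$ that vanish at all the nodes are
exactly those of $L\,\PP_{<k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the evaluation map $E:\PP_{<k+m}\to\C^r$,
$f\mapsto(f(\p_1),\dots,f(\p_r))$. Its matrix in the monomial basis is
$\VV_k^m$. Its matrix in the basis of Lemma \ref{lem:division}, with $K=L$,
is $\left(\begin{smallmatrix}0\\ \Sigma_k^m\end{smallmatrix}\right)$. Hence
the two ranks agree, and (a) and (b) both say that $E$ is onto. Finally,
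$\ker E$ contains the subspace $L\,\PP_{<k}$, whose codimension is $r$. So
$E$ is onto exactly when $\ker E=L\,\PP_{<k}$.
\end{proof}

The proof that (b) and (c) are equivalent does not involve the measure.

\subsection{Nice Laurent polynomials and the existence of poised sets}

\begin{definition}
$L$ is \emph{nice} if $\ell(LM)=\ell(L)+\ell(M)$ for all Laurent
polynomials $M$. It is \emph{square-free} if it is a unit times a product
of pairwise non-associated primes.
\end{definition}

We need the Nullstellensatz \cite[Chapter I, Theorem 1.3A]{hartshorne} in
the following form: if $F,Q\in\C[z_1,\dots,z_D]$ and $F$ vanishes at every
zero of $Q$ in $\C^D$, then $Q$ divides a power of $F$.

\begin{theorem}\label{th:nice}
Let $L$ be nice and square-free. A set of nodes is poised if and only if
every element of $\PP_{<k+m}$ that vanishes at the nodes vanishes on the
whole of $Z(L)$. Moreover, poised sets exist.
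\end{theorem}

\begin{proof}
Let $f\in\PP_{<k+m}$ vanish on $Z(L)$, and put $u:=z_1\cdots z_D$. For
large $n$, both $u^nL$ and $u^nf$ are polynomials, and $u^nf$ vanishes on
the coordinate hyperplanes. So $u^nf$ vanishes at every zero of $u^nL$. By
the Nullstellensatz, $L$ divides a power of $f$ in the Laurent ring. As $L$
is square-free, $f=LM$ for some $M$, and as $L$ is nice, $\ell(M)<k$. Thus
\begin{align}\label{eq:ideal}
\{f\in\PP_{<k+m}:f\text{ vanishes on }Z(L)\}=L\,\PP_{<k},
\end{align}
and the first assertion is condition (c) of Theorem \ref{th:rank}.

If $c\,\Phi$ vanishes on $Z(L)$, then $c=0$ by \eqref{eq:ideal} and Lemma
\ref{lem:division}. Hence the vectors $\Phi(\p)$, $\p\in Z(L)$, span
$\C^r$. Any $r$ of them that form a basis give a poised set.
\end{proof}

This completes the proof of parts (1)--(3). Theorem \ref{th:christoffel} is
\cite[Theorem 3.1]{AM}. For nice $L$, the truncated ideal $(L)_{k+m-1}$ of
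\cite{AM} equals $L\,\PP_{<k}$, and the space
$(\operatorname{Im}\VV_k^m)^\perp$ is identified there with $\ker E$. So
Theorem \ref{th:rank} contains \cite[Theorems 3.2 and 3.3]{AM}. Theorem
\ref{th:nice} contains \cite[Theorem 3.4]{AM}: if a nonzero
$f\in\PP_{<k+m}$ vanishes at the nodes but not on all of $Z(L)$, then
$Z(f)$ is one of the further hypersurfaces excluded there. Niceness is
assumed in the proof of that theorem, although its statement omits it. We
now show that it cannot be dropped.

\section{The perturbations that admit poised sets}\label{sec:converse}

In this section $\mu$ is still quasi-definite, but nothing is assumed about
$TG^{[k]}$.

\subsection{Degrees along the orthants}

\begin{definition}
For $\ep\in\{1,-1\}^D$ and $f\neq0$, set
$\deg_\ep f:=\max\{\ep\cdot\al:f_\al\neq0\}$.
\end{definition}

The parts of highest $\ep$-degree of two nonzero Laurent polynomials have a
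nonzero product. Also $|\al|=\max_\ep\ep\cdot\al$. Therefore
\begin{align}\label{eq:deg}
\deg_\ep(fg)&=\deg_\ep f+\deg_\ep g, & \ell(f)&=\max_\ep\deg_\ep f.
\end{align}
The first assertion below restates the orthant criterion of
\cite[\S3.3]{AM}.

\begin{pro}\label{pro:nice}
$L$ is nice if and only if $\deg_\ep L=m$ for every $\ep$. If $L$ is not
nice and $k\geq D$, there is a $\be$ with $|\be|=k$ and
$\ell(\z^\be L)<k+m$.
\end{pro}

\begin{proof}
If all these degrees equal $m$, then $L$ is nice by \eqref{eq:deg}. Suppose
instead that $\deg_\ep L<m$ for some $\ep$, and let $k\geq D$. Choose $\be$
with $|\be|=k$ and $\epsilon_i\beta_i\geq1$ for all $i$. Then
$\ep\cdot\be=k$, and $\ep'\cdot\be<k$ for every $\ep'\neq\ep$. So all the
degrees of $\z^\be L$ are less than $k+m$. In particular, $L$ is not nice.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{theorem}\label{th:converse}
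Suppose that a poised set exists at level $k$. Then:
\begin{enumerate}
\item[(i)] $TG^{[k]}$ is nonsingular;
\item[(ii)] if $k\geq1$, $L$ is square-free;
\item[(iii)] if $k\geq D$, $L$ is nice.
\end{enumerate}
Consequently, for $k\geq D$, a poised set exists if and only if $L$ is nice
and square-free and $TG^{[k]}$ is nonsingular.
\end{theorem}

\begin{proof}
(i) Let $a\,TG^{[k]}=0$ and $f:=aL\chi^{[k]}$. Then
$\langle f,\chi^{[k]}\rangle=0$, so $f=c\,\Phi$ by Lemma
\ref{lem:division} with $K=1$. Evaluating at the nodes gives
$c\,\Sigma_k^m=0$. Hence $f=0$, and so $a=0$.

Theorem \ref{th:rank} now applies, and its condition (c) holds.

(ii) Suppose that $L=F^2R$ with $F$ not a unit. Take a monomial $\z^\al$
occurring in $F$, and put $f:=\z^\al FR$. By \eqref{eq:deg},
$\deg_\ep f\leq\deg_\ep L$ for all $\ep$, so $\ell(f)\leq m<k+m$. Now $f$
vanishes on $Z(L)$ but is not divisible by $L$. This contradicts (c).

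(iii) If $L$ is not nice, the polynomial $\z^\be L$ of Proposition
\ref{pro:nice} lies in $\PP_{<k+m}$ and vanishes at the nodes. It does not
lie in $L\,\PP_{<k}$, which contradicts (c).

The last assertion follows from (i)--(iii) and Theorem \ref{th:nice}.
\end{proof}

By (i), the Christoffel formula holds for every poised set, with no
assumption on the perturbed measure.

\subsection{A perturbation of the Lebesgue--Haar measure}
In \cite[\S3.4]{AM} the truncated ideal of a non-nice Laurent polynomial is
said to have dimension greater than $\dim\PP_{<k}$, with no restriction on
$k$. This would rule out poised sets at every level. It is true for
$k\geq D$, by Proposition \ref{pro:nice}, but it can fail below that level.
Write $\one:=(1,\dots,1)$.

\begin{pro}\label{pro:example}
Let $D\geq2$, let $\mu$ be the Lebesgue--Haar measure, and let
\begin{align*}
L:=2^D+1+z_1\cdots z_{D-1}+(z_1\cdots z_{D-1})^{-1}
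+\sum_{\ep\in\{1,-1\}^D,\ \ep\neq\pm\one}\z^\ep.
\end{align*}
Then $L$ is positive on $\T^D$ and is not nice. Nevertheless, poised sets
exist at every level $k$ with $1\leq k<D$.
\end{pro}

\begin{proof}
See Appendix \ref{app:example}.
\end{proof}

For $D=2$ the example is $L=5+z_1+z_1^{-1}+z_1z_2^{-1}+z_1^{-1}z_2$, with
$k=1$.

\appendix
\section{Proof of Proposition \ref{pro:example}}\label{app:example}

The $2^D$ nonconstant monomials of $L$ come in reciprocal pairs. So $L$ is
real and at least $1$ on $\T^D$, and all the matrices $G^{[k]}$ and
$TG^{[k]}$ are positive definite. We have $m=D$, and
\begin{align*}
\deg_\ep L&=D\quad\text{for }\ep\neq\pm\one, & \deg_{\pm\one}L&=D-1.
\end{align*}
By Proposition \ref{pro:nice}, $L$ is not nice.

Next, $L$ is square-free. Write $L=Bz_1+(2^D+1)+B'z_1^{-1}$, where $B$ and
$B'$ do not depend on $z_1$, and suppose that $F^2$ divides $L$. If $F$
involves only one power of $z_1$, then $F$ divides the coefficient $2^D+1$,
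so it is a unit. Otherwise the quadratic $z_1L$ has a double root as a
polynomial in $z_1$, and $(2^D+1)^2=4BB'$. This is false at $\z=\one$,
where $B=B'=2^{D-1}$.

The proof of Theorem \ref{th:nice} uses niceness only to pass from
$\ell(LM)<k+m$ to $\ell(M)<k$. It remains to check this implication for
$1\leq k<D$. Let $\ell(LM)<k+D$, and let $\z^\be$ occur in $M$. By
\eqref{eq:deg}, $\ep\cdot\be\leq k$ for all $\ep$, with strict inequality
when $\ep\neq\pm\one$. Thus $|\be|\leq k<D$, and some component of $\be$ is
zero. The sign at that component can be chosen freely, so
$|\be|=\ep\cdot\be$ for some $\ep\neq\pm\one$. Hence $|\be|<k$. \qed

\end{document}
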